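# Antichain Families and the Sacks Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leathrum proved that, under CH, some maximal almost disjoint family of antichains of the tree ${}^{<\omega}\omega$ stays maximal after forcing with a countable support product of Sacks forcing. This paper gives a short proof. The Sacks property supplies a ground model list of large finite antichains. Pick a node at random from each, and keep the minimal nodes picked. A single union bound shows that this catches a given new antichain, and it replaces the nested fusion of the original argument. Short proofs of Leathrum's other comparisons of $\mathfrak o$ with the standard invariants are included.

---

Leathrum [Le] introduced the off-branch number $\mathfrak o$, proved $\mathfrak a\le\mathfrak o$, and showed that $\mathfrak o$ can differ from each of $\mathfrak b$, $\mathfrak a$, $\mathfrak d$ and $2^\omega$. His main construction is the one separating $\mathfrak o$ from $2^\omega$: a maximal family of antichains that survives side-by-side Sacks forcing (Theorem 4.2 below). The difficulty is to find a ground model antichain that meets a new antichain infinitely often, since one badly chosen node may be comparable with all later candidates. Leathrum handles this inside a fusion. At each stage, every cell of the condition proposes exponentially many nodes, and the other cells eliminate them in pairs.

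The proof given here does not try to avoid bad choices. It makes all choices independently and deletes the conflicts afterwards, as in the alteration method of finite combinatorics [AS]. Random choices from finite antichains of a tree have been used in computability theory by Cervelle, Gaudelier and Patey [CGP]. The new step is Lemma 4.2.2. The recursion around it is Kunen's isomorphism-of-names argument [Ku], which Leathrum also uses.

Several later results are close to this one. Hrušák [Hr] builds indestructible maximal almost disjoint families of subsets of $\omega$ under CH from the $\omega^\omega$-bounding property, and Pelayo-Gómez [PG] builds one family surviving all bounding extensions. Bounding does not suffice for antichains, as random forcing shows. Fischer and Schembecker [FS] give a general recursion for Sacks-indestructible families, with a one-step statement like Lemma 4.2.2 as its hypothesis. Guzmán, Hrušák and Téllez [GHT] obtain maximal families of size $\omega_1$ inside an ideal, given $\mathfrak a=\omega_1$ and $\omega_1$ members of the ideal that catch all the others. None of these results is used below.

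## 1 Invariants and Definitions

As usual, $\mathfrak a$ is the least size of an infinite maximal almost disjoint family on a countable set, and $\mathfrak b$ and $\mathfrak d$ are the unbounding and dominating numbers. In ZFC, $\omega_1\le\mathfrak b\le\mathfrak a$ and $\mathfrak b\le\mathfrak d$; see [Bl].

**1.1 Definition.** Let $T={}^{<\omega}\omega$, ordered by inclusion. An *antichain* is a set of pairwise incomparable nodes. An infinite subset of $T$ is *off-branch* if it has finite intersection with each branch. An *off-branch family* is a pairwise almost disjoint family of off-branch sets, and an *antichain family* is such a family of infinite antichains. The least size of a maximal off-branch family is $\mathfrak o$. The least size of a maximal antichain family is $\bar{\mathfrak o}$.

By Ramsey's theorem, each off-branch set has an infinite subset that is an antichain. So a maximal antichain family is also a maximal off-branch family, and $\mathfrak o\le\bar{\mathfrak o}$.

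The proof of Theorem 4.2 does not depend on Sections 2 and 3.

## 2 A Bound in ZFC — $\mathfrak a\le\mathfrak o$

The following argument is Leathrum's.

**2.1 Theorem** [Le]. $\mathfrak a\le\mathfrak o$.

*Proof.* Let $C_n$ consist of the nodes $\langle n,0,\dots,0\rangle$, and let $C=\bigcup_n C_n$. An infinite subset of $C$ is off-branch exactly when it is almost disjoint from every $C_n$. So if $\mathcal O$ is a maximal off-branch family, the sets $C_n$ and the infinite sets $A\cap C$, for $A\in\mathcal O$, form a maximal almost disjoint family on $C$. Thus $\mathfrak a\le|\mathcal O|+\omega$, and $\mathfrak a$ is uncountable. ∎

## 3 Cohen and Random Reals — $Con(\mathfrak a<\mathfrak o)$ and $Con(\mathfrak d<\mathfrak o)$

Following Leathrum, define the *hair* of $x\in{}^\omega2$ to be the infinite antichain
$$H(x)=\{(x{\restriction}k)^\frown\langle 1-x(k)\rangle:k<\omega\}.$$
He treats the two forcings by separate calculations. One observation covers both.

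**3.1 Theorem** [Le]. *If $x$ is Cohen or random over $V$, no off-branch family in $V$ is maximal in $V[x]$. Adding $\kappa$ Cohen reals or $\kappa$ random reals, for uncountable $\kappa$, forces $\mathfrak o\ge\kappa$.*

*Proof.* Let $A\in V$ be off-branch. The closed sets
$$K_n=\{y\in{}^\omega2: y{\restriction}k\notin A\text{ for all }k\ge n\}$$
cover ${}^\omega2$. Suppose that $y\in K_n$ and $H(y)\cap A$ is infinite. Then for infinitely many $k$, one half of the basic neighborhood $[y{\restriction}k]$ misses $K_n$. So $y$ is neither an interior point nor a density point of $K_n$. The boundary of a closed set is nowhere dense, and by Lebesgue's theorem almost all its points are density points. Hence the Borel set $\{y:|H(y)\cap A|=\omega\}$ is meager and null, and $x$ avoids it. Thus $H(x)$ is almost disjoint from every off-branch set in $V$.

For the second assertion, the ccc puts any family of size less than $\kappa$ in the extension by fewer than $\kappa$ coordinates. Any other coordinate gives a Cohen, respectively random, real over that extension. ∎

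**3.2 Corollary.** *Assume GCH and $cf(\kappa)>\omega$. Adding $\kappa$ Cohen reals forces $\omega_1=\mathfrak b=\mathfrak a<\mathfrak o=\mathfrak d=2^\omega=\kappa$, and adding $\kappa$ random reals forces $\omega_1=\mathfrak b=\mathfrak a=\mathfrak d<\mathfrak o=2^\omega=\kappa$, provided $\kappa>\omega_1$.*

*Proof.* Theorem 3.1 gives the value of $\mathfrak o$. The other values are standard [Bl, §11]. ∎

## 4 Sacks Reals — $Con(\bar{\mathfrak o}<2^\omega)$

Fix an infinite cardinal $\kappa$. Let $\mathbb P$ be the countable support product of $\kappa$ copies of Sacks forcing. A condition is a $\kappa$-sequence of perfect subtrees of ${}^{<\omega}2$, all but countably many of them equal to ${}^{<\omega}2$. The order is coordinatewise inclusion. Throughout, $G$ is $\mathbb P$-generic over $V$.

Apart from its symmetry, the only feature of $\mathbb P$ needed is the classical *Sacks property* (see [Ba], [GQ]). Its usual proof is recalled for completeness.

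**4.1 Fact.** *For every $f:\omega\to V$ in $V[G]$ there is $\langle S_n:n<\omega\rangle\in V$ with $|S_n|\le2^n$ and $f(n)\in S_n$ for all $n$.*

*Proof.* Below any $p_0$ forcing $\dot f:\omega\to V$, build $p_0\ge p_1\ge\cdots$. Along the way, choose coordinates $\alpha_0,\alpha_1,\dots$ so that each member of the support of each $p_n$ is listed infinitely often. Let $k_n(\alpha)=|\{i<n:\alpha_i=\alpha\}|$.

The first $k_n(\alpha)$ splitting levels cut $p_n(\alpha)$ into $2^{k_n(\alpha)}$ pieces. Choosing one piece in each coordinate gives $2^n$ conditions, the *cells*, which are predense below $p_n$. Take the cells in turn. Extend the current cell to decide $\dot f(n)$, and replace its pieces by the trees of the extension. This keeps the designated splitting levels and only shrinks the other cells. The final result $p_{n+1}$ allows at most $2^n$ values for $\dot f(n)$. Since $k_n(\alpha)\to\infty$ on the supports, the coordinatewise intersection of the $p_n$ is a condition. ∎

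**4.2 Theorem** [Le]. (CH) *There is a maximal antichain family $\mathcal O\in V$ that is still maximal in every $\mathbb P$-generic extension.*

Two lemmas are needed. The first is a standard consequence of the Sacks property, going back to Bartoszyński's work on the null ideal (see [BJ]).

**4.2.1 Lemma.** *Let $\Omega$ be the product of a ground model $\omega$-sequence of nonempty finite sets, and let $\mu$ be the product of the uniform probability measures. In $V[G]$, every Borel set $N\subseteq\Omega$ with $\mu(N)<1/2$ omits some point of $\Omega\cap V$.*

*Proof.* Cover $N$ by an open set of measure less than $1/2$. Write this set as a disjoint union of basic clopen sets, and group them into finite batches, so that $N\subseteq\bigcup_nC_n$ with $C_n$ clopen and $\mu(C_n)<4^{-n}/2$. Clopen sets have finite codes, so Fact 4.1 gives $\langle S_n\rangle\in V$ with $C_n\in S_n$ and $|S_n|\le2^n$.

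In $V$, discard from $S_n$ everything that is not a clopen set of measure less than $4^{-n}/2$. The remaining sets have total measure less than $\sum_n2^n4^{-n}/2=1$. So some point of $\Omega\cap V$ lies in none of them, and hence in no $C_n$. ∎

**4.2.2 Lemma.** *Let $\langle B_k:k<\omega\rangle\in V$ be a sequence of subsets of $T$. Let $X\in V[G]$ be an infinite antichain almost disjoint from every $B_k$. Then there is an antichain $A\in V$, almost disjoint from every $B_k$, such that $A\cap X$ is infinite.*

*Proof.* In $V[G]$, choose pairwise disjoint sets
$$X_n\subseteq X\setminus(B_0\cup\dots\cup B_n),\qquad |X_n|=4^{n+2}.$$
Fact 4.1 gives $\langle S_n\rangle\in V$ with $X_n\in S_n$ and $|S_n|\le2^n$. In $V$, discard from $S_n$ everything that is not an antichain of size $4^{n+2}$ disjoint from $B_0\cup\dots\cup B_n$. Put $S=\bigcup_nS_n$ and $\Omega=\prod_{F\in S}F$.

For $s\in\Omega$, let $A_s$ be the set of minimal nodes of $\{s(F):F\in S\}$. This is an antichain. It is almost disjoint from each $B_k$, because only finitely many $F\in S$ meet $B_k$.

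Work in $V[G]$ and choose $s\in\Omega$ at random. If $s(X_n)\notin A_s$, then $s(F)\subseteq s(X_n)$ for some $F\in S$ other than $X_n$. A node has at most one initial segment in the antichain $F$, and $s(F)$ is independent of $s(X_n)$. Therefore
$$\mu\{s:s(X_n)\notin A_s\}\ \le\ \sum_{F\in S}\frac1{|F|}\ \le\ \sum_m\frac{2^m}{4^{m+2}}\ =\ \frac18 .$$
So the Borel set
$$N=\bigcup_m\bigcap_{n\ge m}\{s:s(X_n)\notin A_s\}$$
is an increasing union of sets of measure at most $1/8$, and $\mu(N)\le1/8$. By Lemma 4.2.1 there is an $s\in\Omega\cap V$ outside $N$. Then $A_s\in V$, and $A_s$ meets infinitely many of the disjoint sets $X_n\subseteq X$. ∎

*Proof of Theorem.* Call a name *small* if it is a countable set of pairs $(\check t,r)$ with $t\in T$ and $r\in\mathbb P$. Every $X\subseteq T$ in $V[G]$ has a small name. Indeed, take any name $\dot X$ for it, and for each $t\in X$ choose a condition in $G$ forcing $\check t\in\dot X$. By Fact 4.1 these conditions lie in a set $C\subseteq\mathbb P$ that belongs to $V$ and is countable there. Then $\{(\check t,r):t\in T,\ r\in C,\ r\Vdash\check t\in\dot X\}$ is a small name for $X$.

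Consider pairs $(p,\tau)$ consisting of a condition and a small name. Each pair mentions only countably many coordinates, and a permutation of $\kappa$ moves these into $\omega$. By CH, the pairs mentioning only coordinates in $\omega$ can be listed as $\langle(p_\alpha,\tau_\alpha):\alpha<\omega_1\rangle$.

Build $\mathcal O$ in $V$ in $\omega_1$ stages. At stage $\alpha$, ask whether there is an infinite antichain $A$ such that

1. $A$ is almost disjoint from all sets chosen earlier, and
2. some $q\le p_\alpha$ forces that $\check A\cap\tau_\alpha$ is infinite.

If so, put one such $A$ into $\mathcal O$. Otherwise do nothing. The result is an antichain family.

Suppose that $\mathcal O$ is not maximal in some extension. Then for some $p$ and some small name $\tau$,
$$p\Vdash\text{“}\tau\text{ is an infinite antichain almost disjoint from every member of }\check{\mathcal O}\text{.”}\tag{$*$}$$
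Permutations of $\kappa$ induce automorphisms of $\mathbb P$, and these fix $\check{\mathcal O}$. So we may assume that $(p,\tau)=(p_\alpha,\tau_\alpha)$ for some $\alpha$.

Take a generic $G$ containing $p_\alpha$. Apply Lemma 4.2.2 to $\tau_\alpha^G$ and the countably many sets chosen before stage $\alpha$, padding the list with empty sets if necessary. The antichain obtained satisfies (1) and (2). Hence some set satisfying (2) was put into $\mathcal O$ at stage $\alpha$, contradicting $(*)$.

Thus $\mathcal O$ is maximal in every $\mathbb P$-generic extension, and therefore also in $V$. ∎

**4.3 Corollary.** *Assume GCH, $\kappa>\omega_1$ and $cf(\kappa)>\omega$. Then $\mathbb P$ forces*
$$\omega_1=\mathfrak b=\mathfrak a=\mathfrak d=\mathfrak o=\bar{\mathfrak o}<2^\omega=\kappa.$$

*Proof.* Under these hypotheses $\mathbb P$ preserves cardinals and forces $2^\omega=\kappa$ [Ba]. By Fact 4.1 the ground model functions are dominating, so $\mathfrak d=\omega_1$. Theorems 2.1 and 4.2 give $\omega_1\le\mathfrak b\le\mathfrak a\le\mathfrak o\le\bar{\mathfrak o}\le\omega_1$. ∎

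## 5 Open Questions

Leathrum asked whether $\mathfrak o<\mathfrak d$ and $\mathfrak o<\bar{\mathfrak o}$ are consistent. Brendle [Br] proved the consistency of the first. Guzmán, Hrušák and Téllez [GHT] showed that the second fails when $2^\omega\le\omega_2$. I do not know the answer in the remaining case.

**5.1 Question** (Leathrum). Is $\mathfrak o<\bar{\mathfrak o}$ consistent, necessarily with $2^\omega\ge\omega_3$?
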